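\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\var}{var}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{aprop}{Proposition A.1}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title{Strong propagators and a sharp all-time adiabatic theorem for the
Landau Hamiltonian with a time-dependent Aharonov--Bohm flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a quantum particle in a punctured plane, subject to a homogeneous
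magnetic field and to a singular flux which changes on a long time scale
$\tau$. Asch, Hradeck\'y and \v{S}\v{t}ov\'{\i}\v{c}ek proved an adiabatic
theorem for this model in one angular momentum sector, for a weakly defined
propagator, with a constant that grows faster than doubly exponentially in
time. We show that the propagator is a strong one for every Lipschitz flux,
which answers their question on the invariance of domains. After an explicit
correction of the phases, the adiabatic approximation holds in norm on the
whole plane and for all times, with an error $O(1/\tau)$ whose leading constant
is optimal. Without the correction it holds, for a linear flux, precisely up to
times $e^{o(\tau)}$. For a continuous flux of bounded variation, the adiabatic
theorem is true if and only if the Fourier--Stieltjes transform of the flux
vanishes at infinity.
\end{abstract}

\section{Introduction}

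Laughlin \cite{Laughlin} and Halperin \cite{Halperin} explained the integer
quantum Hall effect by slowly threading a magnetic flux through a hole in the
sample. The adiabatic limit of this process underlies the index theory of charge
transport \cite{ASS}. When the hole is a point, the flux changes the domain of
the Hamiltonian, and the standard theory yields neither the dynamics nor its
adiabatic limit. Both questions were taken up by Asch, Hradeck\'y and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{AHS}. Our aim is to bring their adiabatic
theorem to an optimal form.

We begin with the model, in the units of \cite{AHS}. Let $B>0$ be the
homogeneous field and $a\in\R$ the number of flux quanta through the origin. The
Hamiltonian in $L^2(\R^2)$ splits into angular momentum sectors,
\[
 \bH(a)=\bigoplus_{l\in\Z}H(a+l),\qquad
 H(a)=-\frac1r\partial_r r\partial_r+\frac1{r^2}\Big(a+\frac{Br^2}{2}\Big)^2,
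\]
where $H(a)$ acts in $L^2(\R_+,r\,\dd r)$ with the regular boundary condition at
$r=0$. Its eigenvalues are $\lambda_n(a)=B(a+|a|+2n+1)$,
$n\in\Z_+=\{0,1,\dots\}$. The eigenfunctions depend only on $\nu=|a|$ and form
the orthonormal basis
\[
 \varphi_n(\nu;r)=\Big(\frac{B\,n!}{\Gamma(n+\nu+1)}\Big)^{1/2}
 x^{\nu/2}e^{-x/2}L_n^{(\nu)}(x),\qquad x=\frac{Br^2}{2}.
\]
Let the flux be a function $\zeta(s)$ of the slow time, and put
$\nu(s)=|\zeta(s)|$. One wants to solve
\begin{equation}\label{eq:schr}
 i\partial_sU_\tau(s,s_0)\psi=\tau H(\zeta(s))U_\tau(s,s_0)\psi,\qquad
 U_\tau(s_0,s_0)=\I,
\end{equation}
and to compare $U_\tau$ with the adiabatic propagator, which is given by
\[
 U_{AD}(s,s_0)\varphi_n(\nu(s_0))
 =\exp\Big(-i\tau\int_{s_0}^s\lambda_n(\zeta(u))\,\dd u\Big)\varphi_n(\nu(s)).
\]
A boldface letter always denotes the operator on the whole plane, that is, the
direct sum of the operators belonging to the fluxes $\zeta+l$.

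For $\zeta(s)=s$, a unitary propagator $U_\tau$ weakly associated to the
Hamiltonian is constructed in \cite{AHS}. The main result there, Proposition~11,
reads
\begin{equation}\label{eq:old}
\begin{gathered}
 \|U_\tau(s,0)-U_{AD}(s,0)\|\le\frac{\pi}{3B\tau}\,M(s)\,e^{|s|M(s)},\\
 M(s)=\tfrac\pi2+12|s|+\tfrac12|s|(1+|s|)^{(3+|s|)/2}.
\end{gathered}
\end{equation}
It is then extended to $\zeta\in C^2$ with $\zeta'>0$ and $\zeta(0)=0$. The bound
\eqref{eq:old} is informative only for $|s|=o(\log\log\tau)$, and it gives no
norm estimate on the plane, where $\zeta+l$ is unbounded. Whether $U_\tau$
preserves the domains, and so solves \eqref{eq:schr}, is left undecided in
\cite{AHS} and is listed as an open question in \cite[Section~2.1]{AS}. The
general adiabatic theorems for time-dependent domains \cite{Schmid} concern one
spectral projection on a compact time interval. They either assume that the
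propagator exists or require a constant form domain, whereas the form domain of
$H(a)$ jumps at $a=0$.

We prove the following four statements.

\emph{The propagator.} If $\zeta$ is locally Lipschitz, then $U_\tau$ and
$\bU_\tau$ preserve the domains and solve the Schr\"odinger equation in the
strong sense (Proposition~\ref{prop:strong}). The flux need not be monotone.

\emph{The adiabatic theorem for all times.} Define a corrected adiabatic
propagator $U_\sharp$ by
\begin{equation}\label{eq:sharpdef}
\begin{gathered}
 U_\sharp(s,s_0)\varphi_n(\nu(s_0))
 =e^{i\Theta_n(s)}U_{AD}(s,s_0)\varphi_n(\nu(s_0)),\\
 \Theta_n(s)=\frac1{2B\tau}\int_{s_0}^s\zeta'(u)^2\kappa_n(\nu(u))\,\dd u .
\end{gathered}
\end{equation}
The coefficient $\kappa_n(\nu)$ is given in \eqref{eq:QX} and is close to
$1/(4(n+1+\nu))$. For a function $f$ on $[s_0,s]$, let $\var f$ be the essential
total variation on $\R$ of its extension by zero. Theorem~\ref{thm:main} states
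that, with an absolute constant $c$,
\[
 \|\bU_\tau(s,s_0)-\bU_\sharp(s,s_0)\|\le\frac{\pi^2}{8}\Delta+c\Delta^2,
 \qquad \Delta=\frac{\var\zeta'}{B\tau}.
\]
For the linear flux, $\Delta=2/(B\tau)$ for all $s_0<s$. The constant $\pi^2/8$
cannot be lowered, whatever phases one uses in \eqref{eq:sharpdef}.

\emph{The true size of the error in \eqref{eq:old}.} For $\zeta(s)=s$,
Proposition~\ref{prop:true} gives
\begin{equation}\label{eq:true}
 \|U_\tau(s,0)-U_{AD}(s,0)\|
 =2\sin\Big(\min\Big\{\frac{\log(1+|s|)}{16B\tau},\frac\pi2\Big\}\Big)
 +O\Big(\frac1{B\tau}\Big),
\end{equation}
uniformly in $s\in\R$. Thus $U_{AD}$ is accurate if and only if
$\log(1+|s|)=o(\tau)$.

\emph{The admissible fluxes.} For a continuous flux of bounded variation on
$[0,1]$, in particular for any continuous monotone flux, the adiabatic theorem
holds if and only if $\int_0^1e^{i\xi u}\,\dd\zeta(u)\to0$ as $\xi\to\infty$
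(Theorem~\ref{thm:rough}).

We work in the moving frame of \cite{AHS}. Let $\{e_n\}$ be the standard basis of
$\ell^2(\Z_+)$, let $Ne_n=ne_n$, and let $V(\nu)$ be the unitary map
$e_n\mapsto\varphi_n(\nu)$. Set
\[
 \omega=2B\tau,\qquad A^{[t]}=e^{itN}Ae^{-itN},\qquad y_n=n+1+\nu,
\]
and, for $m\le n$,
\[
 w_{mn}=w_{nm}=\prod_{j=m+1}^n\Big(\frac j{j+\nu}\Big)^{1/2},\qquad
 h_{mn}=h_{nm}=\sum_{j=m+1}^n\frac1{j+\nu}.
\]
The Hermitian matrices $Q(\nu)$ and $X(\nu)$ have zero diagonal, and
\begin{equation}\label{eq:QX}
 Q_{mn}=\frac{i\,w_{mn}}{2(n-m)},\qquad X_{mn}=\frac{w_{mn}}{2(n-m)^2},\qquad
 \kappa_n=\sum_{m\ne n}\frac{w_{mn}^2}{4(m-n)^3}.
\end{equation}
A dot means $\partial_\nu$ and a prime means the time derivative. The letter $c$
denotes absolute constants which may change from line to line. Operator-valued
integrals and time derivatives are understood in the strong sense.

The matrices $Q$ and $X$, and the formula which defines $U_\tau$, come from
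\cite{AHS}. Removing off-diagonal terms by successive changes of frame is a
classical device \cite{BornFock,Berry,Nenciu}, and $\Theta_n$ is the phase of
the usual second-order energy shift. What makes this device work uniformly in
time is the observation that $Q(\nu)$ is a Toeplitz operator on a weighted
Bergman space, with a bounded symbol independent of $\nu$. This gives
$\|Q(\nu)\|=\pi/2$, in place of the bound $M(\nu)$ of \cite[Lemma~6]{AHS}. It
also shows that $[X,Q]$ decays like $1/\nu$.

Sections~\ref{sec:aux} and \ref{sec:Q} contain the operator estimates.
Section~\ref{sec:prop} treats the propagator, Section~\ref{sec:adiab} the
adiabatic theorem, and Section~\ref{sec:rough} the fluxes of bounded variation.
The Appendix identifies $U_\tau$, for all these fluxes, as the limit of the
evolutions with piecewise constant flux.

\section{Estimates of auxiliary matrices}\label{sec:aux}

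The first lemma dominates all derivatives of $Q$ and $X$ by a single matrix. Put
\[
 d_{mn}=|\log(y_n/y_m)|,\qquad
 E_{mn}=(y_my_n)^{-1/2}e^{-(1+\nu)d_{mn}/4}.
\]

\begin{lem}\label{lem:schur}
For $\nu\ge0$ one has $\|E\|\le21/(1+\nu)$. For every $j\ge1$ there is a constant
$c_j$ such that
\[
 \frac{|\partial_\nu^jw_{mn}|}{|m-n|}\le c_j(1+\nu)^{1-j}E_{mn},\qquad m\ne n.
\]
\end{lem}

\begin{proof}
The intervals $[\log y_n,\log y_{n+1}]$ do not overlap, and their lengths lie
between $1/(2y_n)$ and $1/(1+\nu)$. Hence
\[
 \sum_ny_n^{-1}e^{-(1+\nu)d_{mn}/4}
 \le2e^{1/4}\int_\R e^{-(1+\nu)|t|/4}\,\dd t\le\frac{21}{1+\nu}.
\]
The Schur test with weights $y_n^{-1/2}$ gives the first claim.

For the second we drop the indices $m,n$. Since $t/2\le\log(1+t)\le t$ on
$[0,1]$, we have $d\le h\le2d$. Also $w\le e^{-\nu h/2}\le e^{-\nu d/2}$. From
$\dot w=-hw/2$ and $|\partial_\nu^kh|\le k!\,(1+\nu)^{-k}h$ we obtain
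\[
 |\partial_\nu^jw|\le c_j\sum_{k=1}^j(1+\nu)^{k-j}d^ke^{-\nu d/2}.
\]
Moreover,
\[
 \frac d{|m-n|}=(y_my_n)^{-1/2}\frac d{2\sinh(d/2)}
 \le(y_my_n)^{-1/2}(1+d)e^{-d/2}.
\]
It remains to use $t^{k-1}(1+t)e^{-t/2}\le c_ke^{-t/4}$ with $t=(1+\nu)d$.
\end{proof}

By the Schur test, $\|X\|\le\pi^2/6$. We shall need to know how conjugation by
$e^{itX}$ affects individual diagonal entries.

\begin{lem}\label{lem:diag}
Let $A$ be a bounded operator with $|A_{mn}|\le\alpha(y_my_n)^{-1/2}$. Then, for
$|t|\le1$,
\[
 \big|(e^{itX}Ae^{-itX})_{nn}-A_{nn}\big|\le c\,\alpha|t|\,(n+1)^{1/2}y_n^{-3/2}.
\]
\end{lem}

\begin{proof}
Put $\|f\|_*=\sum_n|f_n|y_n^{-1/2}$, so that
$|\langle f,Ag\rangle|\le\alpha\|f\|_*\|g\|_*$. For $m\ne n$ we have
$w_{mn}\le w_{n,n+1}=((n+1)/y_n)^{1/2}$ and $y_n/y_m\le1+|m-n|$. Therefore
\[
 \|Xe_n\|_*\le\frac{(n+1)^{1/2}}{y_n}\sum_{k\ge1}\frac{(1+k)^{1/2}}{k^2}
 \le c\,\|e_n\|_* .
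\]
So $X$ is bounded in the weighted $\ell^1$ norm $\|\cdot\|_*$, uniformly in $\nu$.
For $f=e^{-itX}e_n$ the exponential series gives $\|f\|_*\le cy_n^{-1/2}$ and
\[
 \|f-e_n\|_*\le c|t|\,\|Xe_n\|_*\le c|t|(n+1)^{1/2}y_n^{-1}.
\]
Finally,
$|\langle f,Af\rangle-A_{nn}|\le\alpha\|f-e_n\|_*(\|f\|_*+\|e_n\|_*)$.
\end{proof}

The next lemma collects two standard facts. We write $A^{\rm d}$ for the diagonal
part of $A$.

\begin{lem}\label{lem:J}
Let $A$ be a bounded operator in $\ell^2(\Z_+)$.

\emph{(i)} The operator $\JJ A=\frac1{2\pi}\int_0^{2\pi}(\pi-t)A^{[t]}\,\dd t$
satisfies
\[
 \|\JJ A\|\le\frac\pi2\|A\|,\qquad
 \partial_t(\JJ A)^{[t]}=-(A-A^{\rm d})^{[t]}.
\]
It has zero diagonal, and $(\JJ A)_{mn}=iA_{mn}/(m-n)$ for $m\ne n$.

\emph{(ii)} If $A_{m+j,n+j}\to a_{m-n}$ as $j\to\infty$ for all $m,n$, then
$\|A\|$ is at least the $L^\infty$ norm of $\sum_ka_ke^{ik\theta}$.
\end{lem}

\begin{proof}
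The norm bound in (i) follows from $\int_0^{2\pi}|\pi-t|\,\dd t=\pi^2$, and the
entries are found by integration. They show that
$(\JJ A)^{[t]}-\JJ A=-\int_0^t(A-A^{\rm d})^{[u]}\,\dd u$. For (ii), test $A$ on
far translates of finitely supported vectors. This bounds by $\|A\|$ the
convolution with $\{a_k\}$ in $\ell^2(\Z)$.
\end{proof}

\section{The norm of $Q(\nu)$ and the decay of $[X(\nu),Q(\nu)]$}\label{sec:Q}

Let $T$ be the triangular matrix with $T_{mn}=w_{mn}/(n-m)$ for $m<n$ and
$T_{mn}=0$ otherwise. Its rows and columns are square summable, so the matrix
$\Sigma=TT^\top-T^\top T$ is well defined. The first formula below is
\cite[Lemma~4]{AHS}. We rederive it on the way to the second.

\begin{lem}\label{lem:entries}
For $\nu\ge0$ one has $i\langle\varphi_m,\dot\varphi_n\rangle=Q_{mn}$, and
\[
 \Sigma_{nn}=\sum_{k\ge0}\frac1{(y_n+k)^2},\qquad
 \Sigma_{mn}=\frac{h_{mn}w_{mn}}{|m-n|}\quad(m\ne n).
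\]
In particular $\Sigma_{nn}\le y_n^{-1}+y_n^{-2}$ and $\|\Sigma\|\le c/(1+\nu)$.
\end{lem}

\begin{proof}
Both $\varphi_n$ and $(\log x)\varphi_n$ are smooth $L^2$-valued functions of
$\nu>-1$. Put $G_{mn}=\langle\varphi_m,\dot\varphi_n\rangle$ and
$\Lambda_{mn}=\langle\varphi_m,(\log x)\varphi_n\rangle$. Let $\Psi$ be the
diagonal matrix with entries $\Psi_n=\partial_\nu\log\Gamma(y_n)$.

The generating function $(1-t)^{-\nu-1}e^{-xt/(1-t)}$ of the Laguerre polynomials
shows that $\partial_\nu L_n^{(\nu)}=\sum_{m<n}L_m^{(\nu)}/(n-m)$. Hence
$G=\frac12(\Lambda-\Psi)+T$. Since $G$ is antisymmetric and $\Lambda$ is
symmetric,
\[
 \Lambda=\Psi-T-T^\top,\qquad G=\tfrac12(T-T^\top).
\]
This proves $iG=Q$.

Now we compute $\dot\Lambda$ in two ways. Its definition and Parseval's identity
give
\[
 \dot\Lambda=G^\top\Lambda+\Lambda G=[\Psi,G]+\Sigma,
\]
all matrix products being absolutely convergent. On the other hand,
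$\Psi_n-\Psi_m=h_{mn}$ for $m<n$ and $\dot w=-hw/2$. So
$\dot T+\dot T^\top=[\Psi,G]$, and $\dot\Lambda=\dot\Psi-[\Psi,G]$. It follows
that $\Sigma=\dot\Psi-2[\Psi,G]$, which is the stated formula. By
Lemma~\ref{lem:schur}, $0\le\Sigma_{mn}\le cE_{mn}$, and this bounds the norm.
\end{proof}

We now pass to Toeplitz operators; see \cite{Zhu} for background. For $\nu>0$ let
$\mu_\nu$ be the probability measure $\frac\nu\pi(1-|z|^2)^{\nu-1}\dd^2z$ on the
unit disc, and let $\mu_0$ be normalized arc length on the unit circle. The
monomials $z^n$ are orthogonal in $L^2(\mu_\nu)$, and the beta integral gives
$\|z^n\|=w_{0n}$. We identify $e_n$ with $z^n/w_{0n}$ and denote by $P$ the
projection onto the closed span of these vectors. For bounded $f$ let
$\TT_\nu[f]=PfP$. Then
\begin{equation}\label{eq:toep}
 \|\TT_\nu[f]\|\le\sup|f|,\qquad \TT_\nu[f]^{[t]}=\TT_\nu[f(e^{it}\,\cdot)],\qquad
 \TT_\nu[\bar z^k]_{mn}=w_{mn}\delta_{n,m+k}.
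\end{equation}
Put $\ell(z)=-\log(1-z)=\sum_{k\ge1}z^k/k$ and $q=\operatorname{Im}\ell$, with
$q(1)=0$. The series converges in $L^2(\mu_\nu)$, and $|q|\le\pi/2$.

\begin{lem}\label{lem:Q}
For all $\nu\ge0$ one has $Q=\TT_\nu[q]$, $X=\JJ Q$ and
\[
 \|Q\|=\frac\pi2,\qquad\Big\|X-\frac{\pi^2}{24}\Big\|\le\frac{\pi^2}8 .
\]
The operators $Q$ and $X$ are smooth in norm, with
$\|\partial_\nu^jQ\|+\|\partial_\nu^jX\|\le c_j(1+\nu)^{-j}$. The map $V$ is $C^1$
in norm, with $\dot V=-iVQ$.
\end{lem}

\begin{proof}
The two identities follow by comparing entries, and the first gives
$\|Q\|\le\pi/2$. Equality follows from Lemma~\ref{lem:J}(ii), because
$w_{m+j,n+j}\to1$ and $q(e^{i\theta})=(\pi-\theta)/2$ for $0<\theta<2\pi$.

Similarly, $X$ has the harmonic symbol $\operatorname{Re}\sum_{k\ge1}z^k/k^2$. Its
boundary values are $(\pi-\theta)^2/4-\pi^2/12$, so
$-\pi^2/12\le X\le\pi^2/6$.

Lemma~\ref{lem:schur} bounds the entrywise derivatives of every order. By Taylor's
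formula they are derivatives in norm. Finally, Lemma~\ref{lem:entries} gives
$V(\nu)-V(0)=-i\int_0^\nu VQ$ on each $e_n$, and hence everywhere.
\end{proof}

\begin{lem}\label{lem:K}
The operator $K=i[X,Q]$ satisfies
\[
 \|K\|\le\frac c{1+\nu},\qquad\|\dot K\|\le\frac c{(1+\nu)^{3/2}},\qquad
 |K_{mn}|\le\frac c{(y_my_n)^{1/2}}.
\]
Its diagonal entries are $K_{nn}=2\kappa_n$, and
\begin{equation}\label{eq:kappa}
 \Big|\kappa_n-\frac1{4y_n}\Big|\le\frac{n+1}{4y_n^2}.
\end{equation}
\end{lem}

\begin{proof}
Consider the Hankel operators $R_t=(\I-P)\,q(e^{it}\,\cdot)P$ and $R=R_0$. By
rotation invariance, $\|R_tf\|=\|Re^{-itN}f\|$. We have
$q=\frac i2(\bar\ell-\ell)$, $\ell e_n=T^\top e_n$ and $P\bar\ell e_n=Te_n$.
Therefore $Re_n=\frac i2(\I-P)\bar\ell e_n$, and
\[
 4\langle Re_m,Re_n\rangle
 =\langle\ell e_m,\ell e_n\rangle-\langle Te_m,Te_n\rangle=\Sigma_{mn}.
\]
By Lemma~\ref{lem:entries}, $\|R_t\|^2\le c/(1+\nu)$ and $\|R_te_n\|^2\le c/y_n$.
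Since multiplication operators commute, $[Q^{[t]},Q]=R^*R_t-R_t^*R$. Integrating
this against $(\pi-t)/(2\pi)$ gives the bounds on $\|K\|$ and $|K_{mn}|$.

By Lemma~\ref{lem:Q} and the Leibniz rule, $\|\ddot K\|\le c(1+\nu)^{-2}$.
Taylor's formula on $[\nu,\nu+\rho]$ then yields
\[
 \|\dot K(\nu)\|\le\frac c{\rho(1+\nu)}+\frac{c\rho}{(1+\nu)^2},
\]
and we choose $\rho=(1+\nu)^{1/2}$.

The equality $K_{nn}=2\kappa_n$ is immediate from \eqref{eq:QX}. Put
$b_k=w_{n,n+k}^2-w_{n-k,n}^2$, where the last term is omitted if $k>n$. Then
$b_k\ge0$, since $j/(j+\nu)$ is nondecreasing in $j$. Consequently
\[
 b_1\le4\kappa_n=\sum_{k\ge1}\frac{b_k}{k^3}\le\sum_{k\ge1}\frac{b_k}{k^2}
 =\Sigma_{nn}\le\frac1{y_n}+\frac1{y_n^2}.
\]
For $n=0$ we have $b_1=1/y_0$. For $n\ge1$ we have
$1/y_n-b_1=n/((n+\nu)y_n)\le(n+1)/y_n^2$. This proves \eqref{eq:kappa}.
\end{proof}

\section{The propagator $U_\tau(s,s_0)$ as a strong solution}\label{sec:prop}

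Let $\zeta$ be continuous and locally of bounded variation. Let $C(s,s_0)$ be the
unitary solution of
\begin{equation}\label{eq:C}
 C(s,s_0)=\I+i\int_{s_0}^sQ(\nu(u))^{[\omega u]}C(u,s_0)\,\dd\nu(u),
\end{equation}
given by the Dyson series (see the Appendix). We set
\begin{equation}\label{eq:U}
\begin{gathered}
 U_\tau(s,s_0)=\WW(s)C(s,s_0)\WW(s_0)^*,\\
 \WW(s)=\exp\Big(-i\tau\int_0^s\lambda_0(\zeta(u))\,\dd u\Big)
 V(\nu(s))\,e^{-i\omega sN}.
\end{gathered}
\end{equation}
For the fluxes considered in \cite{AHS}, this is the propagator defined there.
Replacing $C$ by $\I$ in \eqref{eq:U} gives $U_{AD}$. Replacing it by
$e^{i\Theta(s)}$, with $\Theta=\operatorname{diag}(\Theta_n)$, gives $U_\sharp$.

Since $\Dom H(a)=V(|a|)\Dom N$, the question is whether $C$ preserves $\Dom N$.
The commutator $i[N,Q]$ need not be bounded, but it is bounded below. We exploit
this by the positive commutator argument of Kato's smoothing theory \cite{Kato}.

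\begin{prop}\label{prop:strong}
Let $\zeta$ be locally Lipschitz. Then $U_\tau(s,s_0)$ maps $\Dom H(\zeta(s_0))$
onto $\Dom H(\zeta(s))$. For $\psi\in\Dom H(\zeta(s_0))$, the function
$s\mapsto U_\tau(s,s_0)\psi$ is the unique $C^1$ solution of \eqref{eq:schr}. The
same holds for $\bU_\tau$ and $\bH$.
\end{prop}

\begin{proof}
Fix a compact interval $I\ni s_0$ and a Lipschitz constant $L$ of $\zeta$ on $I$.
Write $C(s)=C(s,s_0)$.

\emph{(i)} Let $\Pi_p$ be the projection onto the span of $e_0,\dots,e_p$. Let
$Q_p$ and $w_p$ be the corresponding truncations of $Q$ and $(w_{mn})$. Then
\[
 i[N,Q_p]=\tfrac12(w_p-\Pi_p),\qquad w_p\ge0.
\]
Positivity holds because $w_{mn}=\min\{g_m,g_n\}/(g_mg_n)^{1/2}$ with
$g_n=w_{0n}^{-2}$, and $\min\{g_m,g_n\}$ is the Gram matrix of the indicator
functions of $[0,g_n]$. Let $C_p(s)$ solve \eqref{eq:C} with $Q_p$ in place of
$Q$. By Duhamel's formula and dominated convergence, $C_p(s)\to C(s)$ strongly.

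\emph{(ii)} Let $\phi$ be a unit vector and $f=C_p(u)\phi$. The generator of $C_p$
commutes with $Q_p^{[\omega u]}$, so
\[
 \langle f,Q_p^{[\omega u]}f\rangle'
 =\frac\omega2\langle f,(w_p-\Pi_p)^{[\omega u]}f\rangle
 +\nu'\langle f,\dot Q_p^{[\omega u]}f\rangle\quad\text{a.e.}
\]
For $s_1<s_2$ in $I$ this gives
\begin{equation}\label{eq:smooth}
\begin{split}
 \sigma_p(\phi)&:=\int_{s_1}^{s_2}\langle f,w_p^{[\omega u]}f\rangle\,\dd u\\
 &\le\frac2\omega\Big[\langle f,Q_p^{[\omega u]}f\rangle\Big]_{s_1}^{s_2}
 +\Big(1+\frac{cL}\omega\Big)(s_2-s_1).
\end{split}
\end{equation}
In particular $\sigma_p(\phi)\le\beta:=2\pi/\omega+(1+cL/\omega)|I|$.

\emph{(iii)} The finite matrix $G_p(s)=C_p(s)^*NC_p(s)-N$ vanishes at $s_0$, and
$G_p'=\frac12\nu'C_p^*(w_p-\Pi_p)^{[\omega s]}C_p$. The Cauchy--Schwarz inequality
for the nonnegative form $\sigma_p$ gives
\begin{equation}\label{eq:G}
 \|(G_p(s_2)-G_p(s_1))\phi\|
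 \le\frac L2\Big((\beta\,\sigma_p(\phi))^{1/2}+s_2-s_1\Big).
\end{equation}
Hence $\|G_p(s)\|\le L\beta$ on $I$.

If $\phi\in\Dom N$, the sequence $NC_p(s)\phi=C_p(s)(N+G_p(s))\phi$ is therefore
bounded. So $C(s)\phi\in\Dom N$, and
\begin{equation}\label{eq:NC}
 NC(s)\phi=C(s)(N+G(s))\phi,\qquad\|G(s)\|\le L\beta,
\end{equation}
where $G(s)\phi$ is the weak limit of $G_p(s)\phi$. As $p\to\infty$, the bracket in
\eqref{eq:smooth} tends to the increment of the continuous function
$\langle C(u)\phi,Q^{[\omega u]}C(u)\phi\rangle$. Thus \eqref{eq:G} shows that
$G(s)\phi$, and with it $NC(s)\phi$, is continuous in $s$.

\emph{(iv)} The function $\psi(s)=\WW(s)C(s)\phi$ is consequently Lipschitz on $I$.
When we differentiate it, the terms containing $Q$ cancel, because
$\dot V=-iVQ$. We are left with
\[
 i\psi'(s)=\tau\WW(s)\big(\lambda_0(\zeta(s))+2BN\big)C(s)\phi
 =\tau H(\zeta(s))\psi(s)\quad\text{a.e.}
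\]
The right-hand side is continuous, so $\psi$ is $C^1$ and the equation holds
everywhere. Interchanging $s$ and $s_0$ shows that the map between the domains is
onto. Uniqueness follows from conservation of the norm.

\emph{(v)} The constants $L$ and $\beta$ are the same for all the fluxes
$\zeta+l$. By \eqref{eq:NC}, the solution $\psi_l$ in the sector $l$ satisfies
\[
 \|H(\zeta(s)+l)\psi_l(s)\|\le\|H(\zeta(s_0)+l)\psi_l(s_0)\|
 +2BL(|I|+\beta)\|\psi_l(s_0)\|
\]
on $I$. The statement for the plane follows by dominated convergence in $l$.
\end{proof}

\section{Proof of the adiabatic theorem for all times}\label{sec:adiab}

In this section $s_0<s$ are arbitrary, $\zeta$ is Lipschitz on $[s_0,s]$, and
$\var\zeta'<\infty$. We continue $\zeta$ outside $[s_0,s]$ by its boundary values
and put
\[
 \eps(u)=\frac{\nu'(u)}\omega,\qquad
 \delta=\frac{\var\nu'}{2B\tau},\qquad\Delta=\frac{\var\zeta'}{B\tau}.
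\]
The measure $\dd\eps$ includes the jumps at $s_0$ and $s$. It has total mass zero
and total variation $\delta$. Note that $|\eps|\le\delta/2$ and
$\eps\nu'=\zeta'^2/\omega\ge0$ almost everywhere.

\begin{lem}\label{lem:var}
One has $\delta\le\Delta$. If $g\ge0$ is continuous and integrable on
$[0,\infty[$, then
\begin{equation}\label{eq:key}
 \int_\R\eps\nu'g(\nu)\,\dd u\le\frac\delta2\int_0^\infty g .
\end{equation}
\end{lem}

\begin{proof}
Let $f$ be a mollification of $\zeta$, and put $f_\eta=(f^2+\eta^2)^{1/2}$. Then
$f_\eta''\ge-|f''|$ and $\int f_\eta''=0$. Hence
$\int|f_\eta''|\le2\int|f''|\le2\var\zeta'$. Letting $f_\eta\to\nu$ uniformly, we
obtain $\var\nu'\le2\var\zeta'$.

For \eqref{eq:key}, choose the primitive $g_1$ of $g$ with
$|g_1|\le\frac12\int_0^\infty g$. The left-hand side equals
$-\int g_1(\nu)\,\dd\eps$.
\end{proof}

Inequality \eqref{eq:key} does not involve the length of the time interval. This
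allows us to determine the whole first-order term of $C$ with a uniform remainder.

\begin{lem}\label{lem:first}
Put
\[
 \Xi=\int e^{-i\Theta(u)}X(\nu(u))^{[\omega u]}e^{i\Theta(u)}\,\dd\eps(u).
\]
If $\delta\le1$, then $\|e^{-i\Theta(s)}C(s,s_0)-\I-i\,\Xi\|\le c\delta^2$.
\end{lem}

\begin{proof}
In steps (i)--(iii) we assume that $\nu$ is smooth on all of $\R$, so that $\eps$
vanishes at $s_0$ and $s$. We write $C(u)=C(u,s_0)$. The symbol $O(\cdot)$ refers
to the operator norm, with absolute constants.

\emph{(i)} We first remove $Q$ from the generator. Let
$Z(u)=\exp(i\eps X^{[\omega u]})$ and $\tilde C=ZC$. By Lemma~\ref{lem:J}(i),
\[
 (\eps X^{[\omega u]})'=(\eps'X+\eps\nu'\dot X-\nu'Q)^{[\omega u]}.
\]
Write $A_t=e^{it\eps X}Ae^{-it\eps X}$. Duhamel's formula for $Z'$ gives
\[
 \tilde C'=i\Big(\eps'X+\eps\nu'\int_0^1(\dot X)_t\,\dd t
 +\nu'\int_0^1(Q_1-Q_t)\,\dd t\Big)^{[\omega u]}\tilde C .
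\]
Since $\partial_tQ_t=\eps K_t$, this becomes
\[
 \tilde C'=i(\eps'X+\eps\nu'F)^{[\omega u]}\tilde C,\qquad
 F(\nu,\eps)=\int_0^1(\dot X+tK)_t\,\dd t .
\]
The operator $F$ is self-adjoint. For $|\eps|\le1$, Lemmas~\ref{lem:Q} and
\ref{lem:K} imply
\begin{equation}\label{eq:F}
 \|F\|+\|\partial_\eps F\|\le c(1+\nu)^{-1},\qquad
 \|\partial_\nu F\|\le c(1+\nu)^{-3/2}.
\end{equation}

\emph{(ii)} Next we identify the evolution generated by the diagonal of $F$,
\[
 D(u)=\exp\Big(i\int_{s_0}^u\eps\nu'F^{\rm d}\,\dd v\Big).
\]
By Lemmas~\ref{lem:schur} and \ref{lem:K}, we may apply Lemma~\ref{lem:diag} to
$\dot X+tK$, whose diagonal entries are $2t\kappa_n$. Thus
\[
 |F_{nn}-\kappa_n|\le c|\eps|(n+1)^{1/2}y_n^{-3/2}.
\]
Since $\int_0^\infty(n+1)^{1/2}y_n^{-3/2}\,\dd\nu=2$ for every $n$,
inequality \eqref{eq:key} gives
\begin{equation}\label{eq:D}
 \sup_u\|D(u)-e^{i\Theta(u)}\|\le c\delta^2 .
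\end{equation}

\emph{(iii)} To remove the rest of $F$, put $Y=\eps^2\JJ F$. By
Lemma~\ref{lem:J}(i) and $\omega\eps^2=\eps\nu'$,
\[
 (Y^{[\omega u]})'=\big(Y'-\eps\nu'(F-F^{\rm d})\big)^{[\omega u]}.
\]
Therefore
\begin{multline}\label{eq:second}
 \big(D^*(\I+iY^{[\omega u]})\tilde C\big)'\\
 =D^*\big(i\eps'X+iY'-\eps'YX+\eps\nu'(F^{\rm d}Y-YF)\big)^{[\omega u]}\tilde C .
\end{multline}
From \eqref{eq:F} we get $\|Y\|\le c\delta^2(1+\nu)^{-1}$. We also see that every
term in the last bracket, except $i\eps'X$, has norm at most
\[
 c\delta\big(|\eps'|+\eps\nu'(1+\nu)^{-3/2}\big).
\]
By \eqref{eq:key}, the integral of this function is at most $c\delta^2$.
Integrating \eqref{eq:second}, we find that for all $u$
\[
 D(u)^*\tilde C(u)=\I+i\int_{s_0}^uD^*X^{[\omega v]}\tilde C\,\dd\eps(v)
 +O(\delta^2).
\]
In particular $\tilde C-D=O(\delta)$. So we may replace $\tilde C$ by $D$ under the
integral, and then $D$ by $e^{i\Theta}$ using \eqref{eq:D}, at a cost
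$O(\delta^2)$. Since $\tilde C(s)=C(s)$, the smooth case is proved.

\emph{(iv)} In general, let $\nu_k$ be mollifications of $\nu$, and apply the
smooth case on $[s_0-1,s+1]$. We have $\delta_k\le\delta$, $\nu_k\to\nu$ uniformly,
and $\nu_k'\to\nu'$ in $L^1$ and $L^2$. The generators in \eqref{eq:C} converge in
$L^1$ with respect to the operator norm, so the propagators converge in norm to
$C(s,s_0)$. Each entry of the integrand of $\Xi$ converges uniformly in $u$ to a
continuous function, and $\dd\eps_k\to\dd\eps$ weakly. Hence the operator to be
estimated is the entrywise limit of operators of norm at most $c\delta^2$.
\end{proof}

\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that, for all $B,\tau>0$, all $s_0<s$ and
all Lipschitz $\zeta$ with $\var\zeta'<\infty$,
\begin{align}
 \|U_\tau(s,s_0)-U_\sharp(s,s_0)\|&\le\frac{\pi^2}8\delta+c\delta^2,
 \label{eq:main1}\\
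 \|\bU_\tau(s,s_0)-\bU_\sharp(s,s_0)\|&\le\frac{\pi^2}8\Delta+c\Delta^2.
 \label{eq:main2}
\end{align}
Both leading constants are optimal. More precisely, let $\zeta(u)=u$, $s>0$ and
$s_0\in\{0,-s\}$, and let $2B\tau s$ be an odd multiple of $\pi$. Then
\begin{equation}\label{eq:lower}
 \|U_\tau(s,s_0)-\tilde U\|\ge\frac{\pi^2}8\delta-c\delta^2
\end{equation}
for every bounded operator $\tilde U$ which maps each $\varphi_n(\nu(s_0))$ to a
multiple of $\varphi_n(\nu(s))$. For $s_0=-s$ one has $\delta=\Delta$.
\end{thm}

\begin{proof}
We take $c\ge2$, so that \eqref{eq:main1} and \eqref{eq:lower} are trivial for
$\delta>1$. Let $\delta\le1$. Since $\dd\eps$ has total mass zero, $\Xi$ does not
change if $X$ is replaced by $X-\pi^2/24$. Lemma~\ref{lem:Q} then gives
$\|\Xi\|\le\pi^2\delta/8$, and \eqref{eq:main1} follows from
Lemma~\ref{lem:first}. The number $\Delta$ is the same for all the fluxes
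$\zeta+l$, so Lemma~\ref{lem:var} yields \eqref{eq:main2}.

For \eqref{eq:lower}, consider the map
$A\mapsto A^{\rm odd}=\frac12(A-A^{[\pi]})$. It keeps the entries with $m-n$ odd,
annihilates the others, and does not increase norms. Since $\tilde U$ is diagonal
in the moving frame, Lemma~\ref{lem:first} gives
\[
 \|U_\tau(s,s_0)-\tilde U\|\ge\|\Xi^{\rm odd}\|-c\delta^2.
\]
If $s_0=0$, the measure $\omega\,\dd\eps$ consists of the atoms $1,-1$ at $0,s$. If
$s_0=-s$, it consists of the atoms $-1,2,-1$ at $-s,0,s$, and
$\delta=4/\omega=\Delta$. In both cases $\int e^{ik\omega u}\,\dd\eps=\delta$ for
odd $k$.

As $j\to\infty$ we have $w_{m+j,n+j}\to1$, and $\Theta_{n+j}(u)\to0$ by
\eqref{eq:kappa}. Hence $\Xi_{m+j,n+j}\to\delta/(2(m-n)^2)$ for odd $m-n$. By
Lemma~\ref{lem:J}(ii),
\[
 \|\Xi^{\rm odd}\|\ge\delta\sum_{k=1,3,5,\dots}\frac1{k^2}=\frac{\pi^2}8\delta .
 \qedhere
\]
\end{proof}

In the setting of \eqref{eq:old} one has $\delta=1/(B\tau)$, and the theorem says
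that
\[
 \sup_{s>0}\|U_\tau(s,0)-U_\sharp(s,0)\|
 =\frac{\pi^2}{8B\tau}+O\big((B\tau)^{-2}\big).
\]
We now turn to the uncorrected propagator $U_{AD}$.

\begin{prop}\label{prop:true}
Under the assumptions of Theorem~\ref{thm:main}, put
\[
 \vartheta[\zeta]=\frac1{8B\tau}\int_{s_0}^s\frac{\zeta'(u)^2}{1+|\zeta(u)|}\,\dd u.
\]
Then
\[
 \Big|\,\|U_\tau(s,s_0)-U_{AD}(s,s_0)\|
 -2\sin\frac{\min\{\vartheta[\zeta],\pi\}}2\,\Big|\le c\Delta .
\]
The same holds on the plane, with $\sup_l\vartheta[\zeta+l]$ in place of
$\vartheta[\zeta]$.
\end{prop}

\begin{proof}
We may assume $\Delta\le1$. By Theorem~\ref{thm:main} it suffices to evaluate
\[
 \|U_\sharp-U_{AD}\|=\sup_n2|\sin(\Theta_n(s)/2)|.
\]
Put $\vartheta_n=\int\eps\nu'(4y_n)^{-1}\,\dd u$. By \eqref{eq:kappa} and
\eqref{eq:key}, $|\Theta_n(s)-\vartheta_n|\le\delta/8$. The sequence $\vartheta_n$
decreases from $\vartheta[\zeta]$ to $0$. Its steps are at most $\delta/8$, by
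\eqref{eq:key} with $g=\frac14(1+\nu)^{-2}$. So the supremum differs by at most
$\delta/4$ from the maximum of $2|\sin(t/2)|$ over $[0,\vartheta[\zeta]]$. For the
plane, take the supremum over $l$.
\end{proof}

For $\zeta(u)=u$ this is \eqref{eq:true}; the case $s<0$ follows by taking
adjoints. On the plane the same flux has
\[
 \sup_l\vartheta[\zeta+l]=\frac{\log(1+s-s_0)+O(1)}{4B\tau},
\]
so $\bU_{AD}$, too, is accurate precisely for times $e^{o(\tau)}$.

\begin{rem*}
Smooth switching does not improve the rate. Let $\zeta\in C^2[s_0,s]$ satisfy
$\zeta'(s_0)=\zeta'(s)=0$ and have exactly one zero $s_*$, which is simple. Then
$\omega\,\dd\eps$ is the sum of an atom $2|\zeta'(s_*)|$ at $s_*$ and an absolutely
continuous measure. Lemma~\ref{lem:first} and the Riemann--Lebesgue lemma give,
for $m\ne n$,
\[
 \big|\langle\varphi_m(\nu(s)),U_\tau(s,s_0)\varphi_n(\nu(s_0))\rangle\big|
 =\frac{|\zeta'(s_*)|}{2B\tau(m-n)^2}+o\Big(\frac1\tau\Big).
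\]
For regular gapped Hamiltonians which are switched infinitely smoothly, such
amplitudes decay faster than any power of $1/\tau$ \cite{ASY}.
\end{rem*}

\section{Fluxes of bounded variation}\label{sec:rough}

We finally drop all differentiability assumptions. For absolutely continuous
$\zeta$, convergence in the strong operator topology can be deduced from the
boundedness of $Q$ and a theorem of Elgart and Schenker \cite[Theorem~2]{ES}. We
obtain convergence in norm, under a weaker condition which is also necessary.

A finite measure $\rho$ on $[0,1]$ is called a Rajchman measure if
$\int e^{i\xi u}\,\dd\rho(u)\to0$ as $|\xi|\to\infty$; see \cite{Lyons}. We use the
classical fact that $f\rho$ is then a Rajchman measure for every
$f\in L^1(|\rho|)$. The convergence is uniform for $f$ in a compact subset of
$L^1(|\rho|)$. Both statements follow from the density of linear combinations of
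exponentials.

\begin{thm}\label{thm:rough}
Let $\zeta$ be continuous and of bounded variation on $[0,1]$. The following are
equivalent.

\emph{(a)} $\dd\zeta$ is a Rajchman measure.

\emph{(b)} $\|\bU_\tau(s,s_0)-\bU_{AD}(s,s_0)\|\to0$ as $\tau\to\infty$, uniformly
in $s,s_0\in[0,1]$.

\emph{(c)} $|\langle\varphi_0(\nu(s)),U_\tau(s,0)\varphi_0(\nu(0))\rangle|\to1$ as
$\tau\to\infty$, uniformly in $s\in[0,1]$.
\end{thm}

\begin{proof}
Put $\nu_l=|\zeta+l|$, $\rho=|\dd\zeta|$ and $v=\rho([0,1])$. Any partition can be
refined by inserting zeros of $\zeta+l$ between points where its sign changes. So
$\nu_l$ and $\zeta$ have the same variation on every interval, that is,
$|\dd\nu_l|=\rho$. Hence, if one of the measures $\dd\zeta$, $\dd\nu_l$, $\rho$ is
Rajchman, all of them are.

(a)$\Rightarrow$(b). We have $\dd\nu_l=\pm\dd\zeta$ for all but finitely many $l$.
Since $\rho$ has no atoms, the indicator functions of intervals $J\subset[0,1]$
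form a compact subset of $L^1(\rho)$. Thus $\int_Je^{i\xi u}\,\dd\nu_l\to0$
uniformly in $J$ and $l$.

Given $\eta>0$, choose trigonometric polynomials $p_-\le q\le p_+$ on the unit
circle such that $p_+-p_-$ has mean at most $\eta$. Their harmonic extensions obey
the same inequalities in the disc, and the mean of $p_-$ lies in $[-\eta,0]$. For
$|z|\le1$,
\begin{align*}
 \Big|\int_Jq(e^{i\omega u}z)\,\dd\nu_l\Big|
 &\le\Big|\int_Jp_-(e^{i\omega u}z)\,\dd\nu_l\Big|
 +\int_0^1(p_+-p_-)(e^{i\omega u}z)\,\dd\rho\\
 &\le2\eta v+o(1)
\end{align*}
as $\omega\to\infty$, uniformly in $z$, $J$ and $l$. By \eqref{eq:toep}, it follows
that $\|\int_JQ(a)^{[\omega u]}\,\dd\nu_l(u)\|\to0$, uniformly in $a\ge0$, $J$ and
$l$.

Now put $A_l(s)=\int_0^sQ(\nu_l(u))^{[\omega u]}\,\dd\nu_l(u)$. Divide $[0,1]$ into
finitely many intervals on which $\zeta$ oscillates by at most $\eta$, and freeze
the argument of $Q$ on each of them. Since $\|\dot Q\|\le c$, this changes $A_l(s)$
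by at most $c\eta v$. Hence $\sup_{l,s}\|A_l(s)\|\to0$. Integration by parts in
\eqref{eq:C} gives, in the sector $l$,
\[
 C(s,0)-\I=iA_l(s)C(s,0)
 +\int_0^sA_l(u)Q(\nu_l(u))^{[\omega u]}C(u,0)\,\dd\nu_l(u).
\]
The norm of the right-hand side is at most $(1+\pi v/2)\sup_u\|A_l(u)\|$. Since
$C(s,s_0)=C(s,0)C(s_0,0)^*$, this proves (b).

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). By assumption $C(s,0)e_0=\alpha(s)e_0+o(1)$ uniformly in $s$,
where $\alpha(s)=C(s,0)_{00}$. Since $Q_{00}=0$, the $(0,0)$ entry of \eqref{eq:C}
shows that $\alpha\to1$ uniformly. The $(1,0)$ entry then gives
\[
 o(1)=C(1,0)_{10}
 =\frac12\int_0^1e^{i\omega u}(1+\nu(u))^{-1/2}\,\dd\nu(u)+o(1).
\]
So the real measure $(1+\nu)^{-1/2}\dd\nu$ is Rajchman, and hence so are $\dd\nu$
and $\dd\zeta$.
\end{proof}

In particular, the adiabatic theorem holds in norm on the plane for every
absolutely continuous flux. It also holds for some nonconstant monotone fluxes
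with $\zeta'=0$ almost everywhere, since singular Rajchman probability measures
exist (Menshov; see \cite{Lyons}). It fails, even for the ground state, when
$\zeta$ is the Cantor function, whose Fourier--Stieltjes transform takes the same
nonzero value at all the points $2\pi3^k$.

\section*{Appendix. Propagator driven by a flux of bounded variation}

Let $\zeta$ be continuous and locally of bounded variation. The change of time
$t=u+\int_0^u|\dd\nu|$ is a homeomorphism of $\R$, and $\nu$ is a Lipschitz
function of $t$. In this variable \eqref{eq:C} is an evolution equation with a
bounded, strongly measurable, self-adjoint generator. Its Dyson series is the
unique solution. It is unitary and norm continuous, and it satisfies
$C(s,u)C(u,s_0)=C(s,s_0)$. The same change of time justifies the integration by
parts in Section~\ref{sec:rough}.

If $\zeta$ is not Lipschitz, Proposition~\ref{prop:strong} does not apply. The next
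statement shows that \eqref{eq:U} is nevertheless determined by the Hamiltonians
alone.

\begin{aprop}
As the mesh of the partition $s_0<s_1<\dots<s_k=s$ tends to zero,
\[
 e^{-i\tau(s_k-s_{k-1})H(\zeta(s_{k-1}))}\cdots e^{-i\tau(s_1-s_0)H(\zeta(s_0))}
 \longrightarrow U_\tau(s,s_0)
\]
strongly. The same holds for $\bH$ and $\bU_\tau$.
\end{aprop}

\begin{proof}
Up to a scalar factor which tends to $1$, the product equals
$\WW(s)S_k\cdots S_1\WW(s_0)^*$, where
\[
 S_j=\big(V(\nu(s_j))^*V(\nu(s_{j-1}))\big)^{[\omega s_j]}.
\]
Let $v_j$ be the variation of $\nu$ on $[s_{j-1},s_j]$, and put
$A(u)=Q(\nu(u))^{[\omega u]}$. By Lemma~\ref{lem:Q} and \eqref{eq:C},
\[
 S_j-C(s_j,s_{j-1})=i\int_{s_{j-1}}^{s_j}\big(A(s_j)-A(u)\big)\,\dd\nu(u)+O(v_j^2).
\]
Fix a vector $\phi$. The set $\{C(u,s_0)\phi:s_0\le u\le s\}$ is compact, and $A$ is
bounded and strongly continuous. Telescoping the two unitary products, we get
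\begin{align*}
 \|(S_k\cdots S_1-C(s,s_0))\phi\|
 &\le\sum_j\big\|\big(S_j-C(s_j,s_{j-1})\big)C(s_{j-1},s_0)\phi\big\|\\
 &=o(1)\sum_jv_j,
\end{align*}
which tends to zero. Strong convergence of unitary operators in every sector
implies strong convergence on the plane.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} J.~Asch, I.~Hradeck\'y, P.~\v{S}\v{t}ov\'{\i}\v{c}ek,
\emph{Propagators weakly associated to a family of Hamiltonians and the adiabatic
theorem for the Landau Hamiltonian with a time-dependent Aharonov--Bohm flux},
J. Math. Phys. 46 (2005), 053303; arXiv:math-ph/0502030.

\bibitem{AS} J.~Asch, P.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On the dynamics created by
a time-dependent Aharonov--Bohm flux}, Rep. Math. Phys. 59 (2007);
arXiv:0710.3270.

\bibitem{ASS} J.~E.~Avron, R.~Seiler, B.~Simon, \emph{Charge deficiency, charge
transport and comparison of dimensions}, Commun. Math. Phys. 159 (1994), 399--422.

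\bibitem{ASY} J.~E.~Avron, R.~Seiler, L.~G.~Yaffe, \emph{Adiabatic theorems and
applications to the quantum Hall effect}, Commun. Math. Phys. 110 (1987), 33--49.

\bibitem{Berry} M.~V.~Berry, \emph{Quantum phase corrections from adiabatic
iteration}, Proc. R. Soc. Lond. A 414 (1987), 31--46.

\bibitem{BornFock} M.~Born, V.~Fock, \emph{Beweis des Adiabatensatzes}, Z. Phys. 51
(1928), 165--180.

\bibitem{ES} A.~Elgart, J.~H.~Schenker, \emph{A strong operator topology adiabatic
theorem}, Rev. Math. Phys. 14 (2002); arXiv:math-ph/0110002.

\bibitem{Halperin} B.~I.~Halperin, \emph{Quantized Hall conductance,
current-carrying edge states, and the existence of extended states in a
two-dimensional disordered potential}, Phys. Rev. B 25 (1982), 2185--2190.

\bibitem{Kato} T.~Kato, \emph{Smooth operators and commutators}, Studia Math. 31
(1968), 535--546.

\bibitem{Laughlin} R.~B.~Laughlin, \emph{Quantized Hall conductivity in two
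dimensions}, Phys. Rev. B 23 (1981), 5632--5633.

\bibitem{Lyons} R.~Lyons, \emph{Seventy years of Rajchman measures}, J. Fourier
Anal. Appl., Kahane Special Issue (1995), 363--377.

\bibitem{Nenciu} G.~Nenciu, \emph{Linear adiabatic theory. Exponential estimates},
Commun. Math. Phys. 152 (1993), 479--496.

\bibitem{Schmid} J.~Schmid, \emph{Adiabatic theorems for general linear operators
with time-dependent domains}, arXiv:1804.11255.

\bibitem{Zhu} K.~Zhu, \emph{Operator Theory in Function Spaces}, 2nd ed., American
Mathematical Society, 2007.

\end{thebibliography}

\end{document}
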